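\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[UKenglish]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,dsfont}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}
\newtheorem*{assumptions}{Assumptions}
\numberwithin{equation}{section}
\renewcommand\labelenumi{\textup{\alph{enumi})}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathds{R}}
\newcommand{\Pp}{\mathds{P}}
\newcommand{\Ee}{\mathds{E}}
\newcommand{\I}{\mathds{1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
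\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Quasi-ergodicity of Fleming--Viot systems]{Time-uniform quasi-ergodicity of Fleming--Viot systems with confining potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Fleming--Viot particle approximation of compact Feynman--Kac semigroups on non-compact spaces. The killing potential is unbounded, the free motion may be transient, and the semigroup need not be intrinsically ultracontractive. We give a criterion under which the empirical measure of $N$ particles approximates the conditioned law with an error $O(N^{-1/2})$, uniformly in time and for every initial distribution. The stationary particle system then approximates the quasi-stationary measure at the same rate. The criterion covers Brownian motion and stable and relativistic L\'evy processes in all dimensions, with regular potentials of arbitrarily slow polynomial growth. This threshold is sharp: for Brownian or isotropic stable motion and slowly varying potentials the particle system has no stationary distribution for any $N$, even if the semigroup is intrinsically ultracontractive.
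\end{abstract}

\maketitle

\section{Introduction}

Let $(X_t)_{t\geq0}$ be a Feller process on a locally compact Polish space $M$, and let $V\geq0$ be a confining potential. The Feynman--Kac semigroup and the law of the killed process conditioned on survival are
\begin{gather*}
  U_tf(x)=\Ee^x\Big[e^{-\int_0^tV(X_s)\,ds}f(X_t)\Big],
  \qquad
  \Phi_t(\sigma)(f)=\frac{\sigma(U_tf)}{\sigma(U_t\I_M)},
\end{gather*}
where $\sigma$ is the initial distribution. Kaleta \& Schilling \cite{KS} proved that, for compact strong Feller semigroups with finite heat content, $\Phi_t(\sigma)$ converges exponentially fast to the unique quasi-stationary measure $m$. Their sufficient condition for Feynman--Kac semigroups is $\int e^{-tV}d\mu<\infty$ for some $t>0$, where $\mu$ is the reference measure. On $\R^d$, logarithmic growth of $V$ is enough.

The flow $\Phi_t$ is non-linear, and its standard Markovian model is the \emph{Fleming--Viot system} \cite{BHM,DM00}. It consists of $N$ particles which move like independent copies of $X$ and are killed at rate $V$; a killed particle restarts at once from the position of another particle, chosen uniformly at random. This is a continuous-time form of the diffusion Monte Carlo method for ground states of Schr\"odinger operators. On bounded time intervals the empirical measure $\eta_t^N$ is close to $\Phi_t(\sigma)$, see Villemonais \cite{V}, but the error bound grows exponentially with $t$. Our topic is the estimate
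\begin{gather}\label{eq:goal}
  \sup_{t\geq0}\,\Ee\left|\eta^N_t(f)-\Phi_t(\sigma)(f)\right|\leq\frac{C\|f\|_\infty}{\sqrt N}.
\end{gather}
We ask i) when \eqref{eq:goal} holds, ii) whether the particle system has a stationary distribution, iii) whether this distribution concentrates near $m$ as $N\to\infty$, and iv) how fast $V$ has to grow for all this to be true.

Time-uniform estimates go back to Del Moral \& Guionnet \cite{DG01}, Del Moral \& Miclo \cite{DM00,DM03} and Rousset \cite{R}; see also Cloez \& Thai \cite{CT} and Journel \& Monmarch\'e \cite{JM}. These results rest on uniform mixing or contraction properties, or on a bounded state space. Beyond this setting, the results known to us use a restoring force in the \emph{free} motion. Champagnat \& Villemonais \cite{CV} work with bounded killing and a Lyapunov condition; Asselah \emph{et al.}\ \cite{AFGJ} and Tough \cite{T} treat specific processes drifting towards an absorbing point. In discrete time, Whiteley \cite{W} bounds the asymptotic variance under drift conditions, and Caffarel, Del Moral \& de Montella \cite{CDM} obtain uniform estimates for a class of stable linear Gaussian models, together with an unstable example in which the method diverges. A perturbation theory for discrete-time models has recently been developed by Del Moral \& Gerber \cite{DG26}.

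For a Schr\"odinger operator $-L+V$ with a L\'evy operator $L$ there is no restoring force. Confinement has to come from resampling alone, and resampling has no effect when all particles sit at the same point. To our knowledge, \eqref{eq:goal} was open even for Brownian motion and $V(x)=|x|^2$.

\medskip
Our results are as follows.

\medskip
\paragraph{\bfseries Time-uniform approximation and selection of the quasi-stationary measure}
Assume that the semigroup is exponentially quasi-ergodic and that, roughly speaking, a negative power of $V$ is strictly subharmonic near infinity; see \eqref{A0}--\eqref{A3} for the precise conditions. Then \eqref{eq:goal} holds for every $\sigma$ (Theorem~\ref{th:main} and Corollary~\ref{cor:iid}). For large $N$ the particle system is ergodic, and its stationary empirical measure is within $O(N^{-1/2})$ of $m$ (Corollary~\ref{cor:stat}). We need neither self-adjointness nor intrinsic ultracontractivity (IUC). In Theorem~\ref{th:levy} we verify the assumptions for a large class of symmetric L\'evy processes on $\R^d$ and for regular potentials which grow at least like $|x|^\beta$ for some $\beta>0$. There is no upper bound on the growth.

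\medskip
\paragraph{\bfseries The growth threshold}
Polynomial growth cannot be dispensed with. Let $L=-(-\Delta)^{\alpha/2}$, $0<\alpha\leq2$, and let $V$ be radial and smoothly varying at infinity. We show (Theorem~\ref{th:escape} and Corollary~\ref{cor:iff}) that the particle system is stable for large $N$ if, and only if,
\begin{gather}\label{eq:threshold}
  \int_{\R^d}V(x)^{-\theta}\,dx<\infty\quad\text{for some }\theta>0.
\end{gather}
If \eqref{eq:threshold} fails, there is no stationary distribution for any $N\geq2$. Thus \eqref{eq:threshold} does for the particle system what the heat content condition does for the semigroup, and it is much stronger. For $\alpha<2$ and $V(x)\asymp\log^2|x|$ the semigroup is IUC, hence uniformly quasi-ergodic, and yet every finite population escapes to infinity.

\medskip
\paragraph{\bfseries Lyapunov functions for resampling}
The key step is a tightness estimate which is uniform in time and exponentially strong in $N$ (Theorem~\ref{th:tight}). It comes from the functions
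\begin{gather*}
  F_k(x_1,\dots,x_N)=\int_{s_0}^\infty\prod_{i=1}^N\big(1+s\,w(x_i)\big)^{-a}\,s^{k-1}\,ds,
\end{gather*}
where $w$ is, typically, a negative power of $V$, and $k$ is proportional to $N$. Resampling decreases each product on average. This extends the classical product martingale of Moran's model \cite{M}. Mixing over $s$ makes $F_k$ behave like $\eta^N(w)^{-k}$, and then the \emph{sub}harmonicity of $w$ gives the free motion a negative drift, too. The passage from tightness to \eqref{eq:goal} uses the telescoping argument of \cite{DG01}.

\begin{notation}
We write $\sigma(f)=\int f\,d\sigma$, $\jb x=(1+|x|^2)^{1/2}$, and $C_\infty(M)$ for the continuous functions vanishing at infinity. Points of $M^N$ are denoted by $\bx=(x_1,\dots,x_N)$. The letters $c,C$ stand for positive constants which may change from line to line. In Sections~\ref{sec:lyap} and~\ref{sec:qe} they do not depend on $N$, unless we say otherwise.
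\end{notation}

\section{Setup and basic assumptions}\label{sec:setup}

\paragraph{\bfseries The particle system.}
Let $M$ be non-compact, and let $X$ be a conservative Feller process with generator $(L,D(L))$ on $C_\infty(M)$; we put $L\I_M=0$. For $N\geq2$ we denote the Fleming--Viot system by $\bX_t=(X^1_t,\dots,X^N_t)$, its semigroup by $\cP_t$, and its empirical measure by $\eta_t=\eta^N_t=\frac1N\sum_i\delta_{X^i_t}$. The generator is
\begin{gather}\label{eq:gen}
  \cL F(\bx)=\sum_{i}L_iF(\bx)+\frac1{N-1}\sum_{i\neq j}V(x_i)\big(F(\bx^{i,j})-F(\bx)\big),
\end{gather}
where $L_i$ acts on $x_i$, and $\bx^{i,j}$ is obtained from $\bx$ by replacing $x_i$ with $x_j$. If $V$ is locally bounded, the system is well defined until it leaves a given compact subset of $M^N$. Up to that time Dynkin's formula holds for products $\prod_i\xi(x_i)$ with $\xi-1\in D(L)$.

\begin{assumptions}
\begin{align}
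&\tag{\textbf{\upshape A0}}\label{A0}
\parbox[t]{.85\linewidth}{$V:M\to[0,\infty)$ is Borel measurable, locally bounded and tends to $\infty$ at infinity. With respect to a locally finite measure $\mu$ of full support, $U_1$ has a kernel $u_1(x,y)$ which is bounded away from zero on compact sets.}
\\
&\tag{\textbf{\upshape A1}}\label{A1}
\parbox[t]{.85\linewidth}{There are $\lambda_0\geq0$, $\gamma,C>0$, a probability measure $m$ and a strictly positive $\phi_0\in C_b(M)$ such that $U_t\phi_0=e^{-\lambda_0t}\phi_0$ and, for all bounded Borel functions $f$ and $t\geq0$,\\[4pt]
\mbox{}\hfill$\big\|e^{\lambda_0t}U_tf-m(f)\phi_0\big\|_\infty\leq Ce^{-\gamma t}\|f\|_\infty.$\hfill\mbox{}}
\\
&\tag{\textbf{\upshape A2}}\label{A2}
\parbox[t]{.85\linewidth}{There are $w\in C_\infty(M)$ with $0<w\leq1$ and $a\in(0,1]$ such that\\[4pt]
\mbox{}\hfill$w(x)>w(y)\implies V(y)\geq\big(w(x)/w(y)\big)^{2a}\,V(x).$\hfill\mbox{}}
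\\
&\tag{\textbf{\upshape A3}}\label{A3}
\parbox[t]{.85\linewidth}{Put $\xi_s=(1+sw)^{-a}$. There are $s_0\geq1$, $C_0\geq2$, $c_0,\epsilon\in(0,1]$ and a non-decreasing $\varrho:(0,\infty)\to(0,1]$ with $\varrho(2u)\leq C_0\varrho(u)$ such that for all $s\geq s_0$ we have $\xi_s-1\in D(L)$ and\\[4pt]
\mbox{}\hfill$L\xi_s\leq C_0\,\varrho(w)\,\xi_s$ \ on $M$,\qquad $L\xi_s\leq-c_0\,sw\,\varrho(w)$ \ on $\{sw\leq\epsilon\}$.\hfill\mbox{}}
\end{align}
\end{assumptions}

\begin{remark}\label{rem:ass}
Condition \eqref{A1} is exponential quasi-ergodicity in the form proved in \cite[Corollary 6.1]{KS}. That result gives \eqref{A1}, up to the normalization of $\phi_0$, if $U_t$ is compact on $L^2(\mu)$ and has a strictly positive kernel, $U_t$ and its adjoint are strong Feller and ultracontractive, and the heat content $\int U_t\I_M\,d\mu$ is finite for large $t$.

If $V$ is continuous, \eqref{A2} holds with $w=(V\vee1)^{-\theta}$ and $a=1\wedge(2\theta)^{-1}$ for every $\theta>0$. For small $sw$ we have $\xi_s\approx1-asw$, so the second inequality in \eqref{A3} is a truncated form of $Lw\geq c\,\varrho(w)w$ near infinity. The function $\varrho(w(x))$ is the rate at which $X$ changes its scale near $x$. For $\alpha$-stable processes it is of order $|x|^{-\alpha}$.
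\end{remark}

For $s\geq s_0$ we set $\Pi_s(\bx)=\prod_{i=1}^N\xi_s(x_i)$.

\begin{lemma}\label{lem:prod}
Assume \eqref{A2} and \eqref{A3}. Then
\begin{gather}\label{eq:prod}
  \frac{\cL\Pi_s(\bx)}{\Pi_s(\bx)}=\sum_i\frac{L\xi_s(x_i)}{\xi_s(x_i)}-\frac1{N-1}\sum_{i<j}D_s(x_i,x_j),
\end{gather}
where $D_s(x,y)=\big(\xi_s(y)-\xi_s(x)\big)\big(V(y)/\xi_s(y)-V(x)/\xi_s(x)\big)$ is symmetric and non-negative. In particular, $\cL\Pi_s\leq C_0N\Pi_s$. There is some $c_1=c_1(a,\epsilon)>0$ such that
\begin{gather}\label{eq:D}
  D_s(x,y)\geq c_1V(y)\quad\text{if}\quad w(x)\geq2w(y)\ \text{ and }\ sw(x)\geq\epsilon.
\end{gather}
\end{lemma}

\begin{proof}
Write $\xi_i=\xi_s(x_i)$ and $V_i=V(x_i)$. The pair $\{i,j\}$ contributes to the resampling part of $(N-1)\cL\Pi_s/\Pi_s$ the amount
\begin{gather*}
  V_i\Big(\frac{\xi_j}{\xi_i}-1\Big)+V_j\Big(\frac{\xi_i}{\xi_j}-1\Big)=-(\xi_j-\xi_i)\Big(\frac{V_j}{\xi_j}-\frac{V_i}{\xi_i}\Big).
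\end{gather*}
This is \eqref{eq:prod}. If $w(x)=w(y)$, then $D_s(x,y)=0$. If $w(x)>w(y)$, put $\rho=(w(x)/w(y))^a$. Then $1\leq\xi_s(y)/\xi_s(x)\leq\rho$ and $V(x)\leq\rho^{-2}V(y)$, whence
\begin{gather*}
  D_s(x,y)\geq V(y)\Big(1-\frac{\xi_s(x)}{\xi_s(y)}\Big)\big(1-\rho^{-1}\big)\geq0.
\end{gather*}
In the situation of \eqref{eq:D} we have $\rho\geq2^a$ and $\xi_s(x)/\xi_s(y)\leq\big((1+\epsilon/2)/(1+\epsilon)\big)^a$.
\end{proof}

\begin{lemma}\label{lem:nonexpl}
Under \eqref{A0}, \eqref{A2} and \eqref{A3} the particle system makes finitely many resampling jumps in every bounded time interval.
\end{lemma}

\begin{proof}
Let $T_n=\inf\{t:\min_iw(X^i_t)\leq1/n\}$. Before $T_n$ the resampling rate is bounded. By Lemma~\ref{lem:prod}, $\Ee^{\bx}\Pi_s(\bX_{t\wedge T_n})\leq e^{C_0Nt}\Pi_s(\bx)$. We multiply by $s^{aN}$ and let $s\to\infty$. Fatou's lemma gives $n^a\,\Pp^{\bx}(T_n\leq t)\leq e^{C_0Nt}\prod_iw(x_i)^{-a}$, so $T_n\to\infty$.
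\end{proof}

We will also use the fact that a single particle can collect all the others.

\begin{lemma}\label{lem:gather}
Assume \eqref{A0} and that the particle system does not explode. For every compact set $K$ and every $N$ there are a compact set $K'$ and $c>0$ such that $\Pp^{\bx}(\bX_1\in K'^N)\geq c$ whenever $x_i\in K$ for some $i$.
\end{lemma}

\begin{proof}
We may assume that $x_1\in K$ and $V\geq1$ outside $K$. Since $X$ is a conservative Feller process, there are compact sets $K\subset K_1\subset K'$ such that, with probability at least $1/2$, $X$ stays in $K_1$ up to time $1$ if it starts in $K$, and in $K'$ if it starts in $K_1$. With probability bounded from below, the first particle stays in $K_1$ and is not killed up to time $1$. We condition on such a path.

Consider any other particle. With probability at least $(1-e^{-1})/(N-1)$, before time $1$ it either reaches $K$ without being killed, or it is killed outside $K$ and restarts from the first particle. With probability bounded from below it then stays in $K'$ and is not killed up to time $1$. For different particles these events are conditionally independent.
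\end{proof}

\section{Lyapunov functions and time-uniform tightness}\label{sec:lyap}

In this section we assume \eqref{A0}, \eqref{A2} and \eqref{A3}. Given $\bx$, we write $w_i=w(x_i)$ and denote by $\bar w$ the $\lceil N/2\rceil$-th largest of these numbers. At least $N/2$ particles satisfy $w_i\geq\bar w$, and at least $N/2$ satisfy $w_i\leq\bar w$. We fix $\delta>0$ so small that
\begin{gather}\label{eq:delta}
  \delta\leq\frac{\epsilon}{4s_0}\qquad\text{and}\qquad\frac{c_1}2V\geq C_0+1\ \text{ on }\{w\leq\delta\},
\end{gather}
and we call $\cC=\{\bx:\bar w\geq\delta\}$ the \emph{core}. We set
\begin{gather*}
  b=\frac{a\epsilon}{20},\qquad\kappa=\log_2C_0,\qquad s_*=\frac{\epsilon}{2\bar w},\qquad y_i=y_i(s)=\frac{sw_i}{1+sw_i}.
\end{gather*}
Outside the core we have $s_*\geq2s_0$. The doubling property shows that $\varrho(u)\geq cu^\kappa$ for $u\leq1$.

\begin{lemma}\label{lem:pointwise}
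Let $\bx\notin\cC$ and $J_s=\sum_iy_i\,\varrho(w_i)$. Then
\begin{gather*}
  \frac{\cL\Pi_s(\bx)}{\Pi_s(\bx)}\leq
  \begin{cases}
    -c_0J_s&\text{if }s_0\leq s\leq s_*,\\
    C_0^2N\varrho(\bar w)&\text{if }s>s_*.
  \end{cases}
\end{gather*}
\end{lemma}

\begin{proof}
We use \eqref{eq:prod} and divide the particles into three groups.

If $sw_i\leq\epsilon$, then \eqref{A3} and $\xi_s\leq1$ give $L\xi_s(x_i)/\xi_s(x_i)\leq-c_0y_i\varrho(w_i)$.

If $sw_i>\epsilon$ and $w_i\geq2\bar w$, we attach to particle $i$ the pairs $\{i,j\}$ with $w_j\leq\bar w$. There are at least $N/2$ of them, and no pair is attached to two particles. By \eqref{A3}, \eqref{eq:D} and \eqref{eq:delta}, particle $i$ and its pairs contribute at most $C_0-(C_0+1)=-1\leq-c_0y_i\varrho(w_i)$.

The remaining particles satisfy $\epsilon/s<w_i<2\bar w$. They exist only if $s>s_*$, and each of them contributes at most $C_0\varrho(2\bar w)\leq C_0^2\varrho(\bar w)$. All pairs not yet used make a non-positive contribution.
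\end{proof}

For $0<k\leq bN$ we define a finite measure on $[s_0,\infty)$, depending on $\bx$, and its total mass:
\begin{gather*}
  \omega_k(ds)=\Pi_s(\bx)\,s^{k-1}\,ds,\qquad F_k(\bx)=\omega_k\big([s_0,\infty)\big).
\end{gather*}
We put $\cL F_k=\int_{s_0}^\infty\cL\Pi_s\,s^{k-1}ds$. The positive part of the integrand is integrable by Lemma~\ref{lem:prod}. Since $s_0\geq1$, $F_k$ increases with $k$.

\begin{proposition}\label{prop:drift}
Let $A=C_0N+1$. There is some $N_0$ such that for all $N\geq N_0$ and all $k\in I:=[\frac12bN+\kappa,\,bN]$,
\begin{gather}\label{eq:drift}
  \cL F_k-A\I_{\cC}F_k\leq-F_{k-\kappa}\ \text{ on }M^N,\qquad\text{and}\qquad F_k\leq\delta^{-k}\ \text{ on }\cC.
\end{gather}
\end{proposition}

\begin{proof}
On $\cC$ the first inequality follows from $\cL F_k\leq C_0NF_k$ and $F_{k-\kappa}\leq F_k$. Moreover, for large $N$,
\begin{gather*}
  F_k\leq\int_0^\infty(1+\delta s)^{-aN/2}s^{k-1}\,ds\leq\delta^{-k}\Big(\frac1k+\frac1{aN/2-k}\Big)\leq\delta^{-k}\quad\text{on }\cC.
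\end{gather*}
Now let $\bx\notin\cC$, and write $\bar y=\frac1N\sum_iy_i$. Note that
\begin{gather}\label{eq:logder}
  -s\,\partial_s\Pi_s=aN\,\bar y\,\Pi_s.
\end{gather}

\emph{Step 1: the range $s>s_*$ has small weight.} If $s\geq s_*/2$ and $w_i\geq\bar w$, then $y_i\geq\epsilon/5$. Hence
\begin{gather}\label{eq:half}
  aN\bar y\geq2bN\quad\text{and}\quad J_s\geq\tfrac1{10}\epsilon N\varrho(\bar w),\qquad s\geq s_*/2.
\end{gather}
Let $0<l\leq bN$. By \eqref{eq:logder} and \eqref{eq:half}, $s^{l+bN}\Pi_s$ is non-increasing on $[s_*/2,\infty)$. Therefore $\omega_l((s_*,\infty))\leq s_*^l\Pi_{s_*}/(bN)$ and $\omega_l([s_*/2,s_*])\geq s_*^l\Pi_{s_*}\log2$, so that
\begin{gather}\label{eq:tail}
  \omega_l\big((s_*,\infty)\big)\leq\frac2{bN}\,\omega_l\big([s_*/2,s_*]\big).
\end{gather}
Lemma~\ref{lem:pointwise}, \eqref{eq:half} and \eqref{eq:tail} give, for large $N$,
\begin{gather}\label{eq:step1}
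  \cL F_k\leq-\Big(c_0-\frac{20C_0^2}{b\epsilon N}\Big)\int_{s_0}^{s_*}J_s\,\omega_k(ds)\leq-\frac{c_0}2\int_{s_0}^{s_*}J_s\,\omega_k(ds).
\end{gather}

\emph{Step 2: comparison with $F_{k-\kappa}$.} Put $l=k-\kappa\geq bN/2$. Since $w_i\geq y_i/s$, we have $\varrho(w_i)\geq c\,s^{-\kappa}y_i^\kappa$, and Jensen's inequality yields $J_s\geq cNs^{-\kappa}\bar y^{1+\kappa}$. Thus
\begin{gather}\label{eq:step2}
  \int_{s_0}^{s_*}J_s\,\omega_k(ds)\geq cN\int_{s_0}^{s_*}\bar y^{1+\kappa}\,\omega_l(ds).
\end{gather}
By \eqref{eq:logder} and integration by parts, $aN\int\bar y\,d\omega_l=s_0^l\Pi_{s_0}+lF_l$. So $\int\bar y\,d\omega_l\geq\frac\epsilon{40}F_l$. In view of $\bar y\leq1$ and \eqref{eq:tail}, we get $\int_{s_0}^{s_*}\bar y\,d\omega_l\geq\frac\epsilon{80}F_l$ for large $N$. By H\"older's inequality, the last integral in \eqref{eq:step2} is at least $(\epsilon/80)^{1+\kappa}F_l$. Together with \eqref{eq:step1} this shows that $\cL F_k\leq-cNF_{k-\kappa}\leq-F_{k-\kappa}$ for large $N$.
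\end{proof}

The drift in \eqref{eq:drift} is subgeometric. To obtain a bound at every fixed time we use it twice, in the spirit of Jarner \& Roberts \cite{JR}.

\begin{theorem}\label{th:tight}
Assume \eqref{A0}, \eqref{A2} and \eqref{A3}, and let $K\subset M$ be compact. There are $\delta_1>0$ and $N_0$ such that for all $N\geq N_0$ the following assertions hold.
\begin{enumerate}
\item If at least half of the coordinates of $\bx$ lie in $K$, then $\sup_{t\geq0}\Pp^{\bx}\big(\eta_t(w)\leq\delta_1\big)\leq e^{-N}$.
\item For every $\bx\in M^N$ we have $\limsup_{t\to\infty}\Pp^{\bx}\big(\eta_t(w)\leq\delta_1\big)\leq e^{-N}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We choose $\delta\leq\inf_Kw$ in \eqref{eq:delta}, so that the configurations in a) belong to $\cC$. Consider the semigroup
\begin{gather*}
  S_tG(\bx)=\Ee^{\bx}\Big[e^{-A\int_0^t\I_{\cC}(\bX_u)\,du}\,G(\bX_t)\Big].
\end{gather*}
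The function $\Pi_s$ is bounded and $\cL\Pi_s$ is bounded from above. Dynkin's formula up to the times $T_n$ of Lemma~\ref{lem:nonexpl} and Fatou's lemma give $S_t\Pi_s\leq\Pi_s+\int_0^tS_u(\cL\Pi_s-A\I_{\cC}\Pi_s)\,du$. We integrate against $s^{k-1}ds$. Fubini's theorem applies since $\cL\Pi_s\leq C_0N\Pi_s$ and $\cP_u\Pi_s\leq e^{C_0Nu}\Pi_s$. By \eqref{eq:drift},
\begin{gather*}
  S_tF_k+\int_0^tS_uF_{k-\kappa}\,du\leq F_k,\qquad k\in I.
\end{gather*}
In particular, $t\mapsto S_tF_k$ is non-increasing for $k\in I$. If also $k-\kappa\in I$, it follows that $S_tF_{k-\kappa}\leq F_k/t$. From now on let $k=bN$ and $l=k-2\kappa$; for large $N$ we have $l\in I$. Using the last bound twice, with $t/2$ in place of $t$, we get
\begin{gather*}
  S_tF_l\leq\big(1\wedge4t^{-2}\big)F_k.
\end{gather*}
The Duhamel formula $\cP_t=S_t+A\int_0^t\cP_u\I_{\cC}S_{t-u}\,du$ and the second part of \eqref{eq:drift} now yield
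\begin{gather}\label{eq:moment}
  \cP_tF_l(\bx)\leq\big(1\wedge4t^{-2}\big)F_k(\bx)+4A\,\delta^{-k},\qquad t\geq0.
\end{gather}
The right-hand side is at most $(1+4A)\delta^{-bN}$ if $\bx\in\cC$, and so is its limit as $t\to\infty$ for any $\bx$.

Let $\delta_1\leq1/(2s_0)$. If $\frac1N\sum_iw_i\leq\delta_1$, then $\Pi_s\geq\exp(-as\sum_iw_i)\geq e^{-N}$ for $s\leq1/\delta_1$. Integrating over $[1/(2\delta_1),1/\delta_1]$ we find $F_l\geq\frac12e^{-N}(2\delta_1)^{-bN/2}$. By Markov's inequality and \eqref{eq:moment}, the quantities in a) and b) are bounded by
\begin{gather*}
  2(1+4A)\,e^N(2\delta_1)^{bN/2}\delta^{-bN}.
\end{gather*}
If $\delta_1$ is small enough, this is less than $e^{-N}$ for all $N\geq N_0$.
\end{proof}

\section{Time-uniform quasi-ergodicity of the particle system}\label{sec:qe}

We use the finite-time estimate of Villemonais \cite[Theorem 2.2]{V}. It applies whenever the particle system does not explode and no two particles are killed simultaneously. It states that, for a deterministic initial configuration and bounded Borel $f$,
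\begin{gather}\label{eq:vill}
  \Ee^{\bx}\big|\eta_t(f)-\Phi_t(\eta_0)(f)\big|\leq\frac{2(1+\sqrt2)\,\|f\|_\infty}{\sqrt N\,\eta_0(U_t\I_M)}.
\end{gather}
We also need the following identity, valid for all probability measures $\rho,\rho'$:
\begin{gather}\label{eq:diff}
  \Phi_t(\rho)(f)-\Phi_t(\rho')(f)=\frac{\rho(g)-\rho'(g)}{e^{\lambda_0t}\rho(U_t\I_M)},\qquad g=e^{\lambda_0t}U_t\big(f-\Phi_t(\rho')(f)\big).
\end{gather}

\begin{theorem}\label{th:main}
Assume \eqref{A0}--\eqref{A3} and let $K\subset M$ be compact. There is some $C>0$ such that for all $N\geq2$, all $\bx\in M^N$ with at least half of the coordinates in $K$, and all bounded Borel functions $f$,
\begin{gather*}
  \sup_{t\geq0}\,\Ee^{\bx}\big|\eta^N_t(f)-\Phi_t(\eta^N_0)(f)\big|\leq\frac{C\|f\|_\infty}{\sqrt N},
  \qquad
  \Ee^{\bx}\big|\eta^N_t(f)-m(f)\big|\leq C\Big(\frac1{\sqrt N}+e^{-\gamma t}\Big)\|f\|_\infty.
\end{gather*}
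\end{theorem}

\begin{proof}
We may assume that $N\geq N_0$, $t>0$ and $\|f\|_\infty\leq1$. If $\rho(w)>\delta_1$, then $\rho$ gives mass at least $\delta_1/2$ to the compact set $\{w\geq\delta_1/2\}$. Hence $\rho$ belongs to $\cG=\{\rho:\rho(\phi_0)\geq\delta_2\}$, for some $\delta_2>0$ which does not depend on $N$. By Theorem~\ref{th:tight}, $\Pp^{\bx}(\eta_u\notin\cG)\leq e^{-N}$ for all $u\geq0$; in particular, $\eta_0\in\cG$. From $\I_M\geq\phi_0/\|\phi_0\|_\infty$ and \eqref{A1} we see that
\begin{gather}\label{eq:good}
  e^{\lambda_0u}\rho(U_u\I_M)\geq c\quad\text{and}\quad\big|\Phi_u(\rho)(f)-m(f)\big|\leq Ce^{-\gamma u},\qquad\rho\in\cG,\ u\geq0.
\end{gather}
So it is enough to prove the first estimate.

Let $t_0=(t-N)\vee0$, $n=\lceil t-t_0\rceil\leq N$, and $t_j=t-(n-j)$ for $1\leq j\leq n$. Put $\rho_j=\Phi_{t_j-t_{j-1}}(\eta_{t_{j-1}})$. By the flow property of $\Phi$ and \eqref{eq:diff},
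\begin{gather}\label{eq:tele}
  \eta_t(f)-\Phi_{t-t_0}(\eta_{t_0})(f)=\sum_{j=1}^n\frac{\eta_{t_j}(g_j)-\rho_j(g_j)}{e^{\lambda_0(n-j)}\eta_{t_j}(U_{n-j}\I_M)},
\end{gather}
where $g_j=e^{\lambda_0(n-j)}U_{n-j}\big(f-\Phi_{t-t_{j-1}}(\eta_{t_{j-1}})(f)\big)$ depends only on $\bX_{t_{j-1}}$. If $\eta_{t_{j-1}}\in\cG$, then \eqref{A1} and \eqref{eq:good} give $\|g_j\|_\infty\leq Ce^{-\gamma(n-j)}$. By the Markov property, \eqref{eq:vill} and \eqref{eq:good},
\begin{gather*}
  \Ee^{\bx}\Big[\big|\eta_{t_j}(g_j)-\rho_j(g_j)\big|;\ \eta_{t_{j-1}}\in\cG\Big]\leq\frac{Ce^{-\gamma(n-j)}}{\sqrt N}.
\end{gather*}
The event $E=\{\eta_{t_j}\in\cG\text{ for }0\leq j\leq n\}$ has probability at least $1-(N+1)e^{-N}$. On $E$ the denominators in \eqref{eq:tele} are bounded from below. Therefore
\begin{gather*}
  \Ee^{\bx}\Big[\big|\eta_t(f)-\Phi_{t-t_0}(\eta_{t_0})(f)\big|;\ E\Big]\leq\frac C{\sqrt N}.
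\end{gather*}
If $t\leq N$, then $\Phi_{t-t_0}(\eta_{t_0})=\Phi_t(\eta_0)$. If $t>N$, then on $E$ both $\Phi_{t-t_0}(\eta_{t_0})(f)$ and $\Phi_t(\eta_0)(f)$ are within $Ce^{-\gamma N}$ of $m(f)$, by \eqref{eq:good}. The complement of $E$ contributes at most $2(N+1)e^{-N}$. This proves the theorem.
\end{proof}

\begin{corollary}\label{cor:iid}
Assume \eqref{A0}--\eqref{A3}. Let $\sigma$ be any probability measure on $M$, and let the particles start independently with law $\sigma$. Then \eqref{eq:goal} holds with a constant $C=C(\sigma)$.
\end{corollary}

\begin{proof}
Pick a compact set $K$ with $\sigma(K)\geq3/4$. By Hoeffding's inequality, $\Pp(\eta_0(K)<1/2)\leq e^{-N/8}$. On the complementary event we apply Theorem~\ref{th:main}, and we compare $\Phi_t(\eta_0)$ with $\Phi_t(\sigma)$ by \eqref{eq:diff}. There the denominator is bounded from below, and $g$ is deterministic with $\|g\|_\infty\leq C\|f\|_\infty$. It remains to note that $\Ee|\eta_0(g)-\sigma(g)|\leq\|g\|_\infty/\sqrt N$.
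\end{proof}

\begin{corollary}\label{cor:stat}
Assume \eqref{A0}--\eqref{A3}. For all large $N$ the particle system has a unique stationary distribution $\pi_N$, and the law of $\bX_t$ converges to $\pi_N$ in total variation for every initial law. Moreover,
\begin{gather}\label{eq:stat}
  \int\Big|\frac1N\sum_{i=1}^Nf(x_i)-m(f)\Big|\,\pi_N(d\bx)\leq\frac{C\|f\|_\infty}{\sqrt N}.
\end{gather}
\end{corollary}

\begin{proof}
Fix $N\geq N_0$. If $\eta_t(w)>\delta_1$, then some particle lies in the compact set $\{w\geq\delta_1\}$. We apply Lemma~\ref{lem:gather} and then let the particles move for one unit of time without being killed, using the lower bound for $u_1$. Together with Theorem~\ref{th:tight}.b) this gives a probability measure $\nu$ on $M^N$ and $c_N>0$ with the following property: for every initial law $\rho$ we have $\rho\cP_t\geq c_N\nu$ for all sufficiently large $t$.

We conclude by the lower-bound technique of Lasota \& Yorke \cite{LY}. Let $\rho,\rho'$ be two laws. Applying the property to the normalized positive and negative parts of $\rho-\rho'$, we get $\|(\rho-\rho')\cP_t\|_{TV}\leq(1-c_N)\|\rho-\rho'\|_{TV}$ for large $t$. By iteration, $\|(\rho-\rho')\cP_t\|_{TV}\to0$. The measure $\pi=\sup_t\inf_{u\geq t}\nu\cP_u$, with the operations taken in the lattice of measures, has mass in $[c_N,1]$ and satisfies $\pi\cP_t\leq\pi$. Since $\cP_t$ preserves mass, $\pi$ is invariant, and $\pi_N$ is its normalization. Finally, \eqref{eq:stat} follows from Theorem~\ref{th:main} as $t\to\infty$.
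\end{proof}

\section{Slowly varying potentials and escape to infinity}\label{sec:escape}

We now show that some condition like \eqref{A2}--\eqref{A3} is needed. In this section $N$ is fixed, and constants may depend on it.

\begin{theorem}\label{th:escape}
Let $L=-(-\Delta)^{\alpha/2}$ on $\R^d$, $0<\alpha\leq2$, and $V(x)=g(\jb x)$, where $g:[1,\infty)\to[1,\infty)$ is non-decreasing, unbounded, of class $C^2$, and
\begin{gather*}
  \frac{rg'(r)}{g(r)}\to0,\qquad\frac{r^2g''(r)}{g(r)}\to0\qquad\text{as }r\to\infty.
\end{gather*}
There is some $\chi<1$ such that for every $N\geq2$, every compact set $K$ and every initial law,
\begin{gather*}
  \sum_{j=0}^{n-1}\Pp\big(\eta^N_j(K)>0\big)\leq C_{N,K}\,n^\chi,\qquad n\geq1.
\end{gather*}
In particular, the particle system has no stationary distribution.
\end{theorem}

\begin{proof}
We construct a slowly growing submartingale and deduce that return times are not integrable, following the method of Aspandiiarov, Iasnogorodski \& Menshikov \cite{AIM}. Write $r_i=\jb{x_i}$ and $V_i=V(x_i)$. If $\alpha<2$, we choose exponents with $(\alpha-d)\vee0<q_1<q_2<q_3/2<\alpha/2$. If $\alpha=2$, we take $q_1=9/8$, $q_2=5/4$ and $q_3=4$.

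\emph{Step 1: a moment bound.} Let $Y=\sum_ir_i^{q_3}$. The resampling part of $\cL Y$ is
\begin{gather*}
  -\frac1{N-1}\sum_{i<j}(V_i-V_j)(r_i^{q_3}-r_j^{q_3})\leq0.
\end{gather*}
Thus $\cL Y\leq C$ if $\alpha<2$, and $\cL Y\leq C\sqrt Y$ if $\alpha=2$. It follows that the system does not explode. Moreover, for $\bx$ in a compact set and every stopping time $T\leq t$,
\begin{gather}\label{eq:Y}
  \Ee^{\bx}Y(\bX_T)\leq C(1+t)^{\iota},\qquad\text{with }\iota=1\text{ if }\alpha<2\text{ and }\iota=2\text{ if }\alpha=2.
\end{gather}

\emph{Step 2: a submartingale.} For $0<q<\alpha$ we have $L|x|^q=\mathsf c(q)|x|^{q-\alpha}$ outside the origin, where
\begin{gather*}
  \mathsf c(q)=-2^\alpha\,\frac{\Gamma\big(\frac{d+q}2\big)\,\Gamma\big(\frac{\alpha-q}2\big)}{\Gamma\big(\frac{d+q-\alpha}2\big)\,\Gamma\big(-\frac q2\big)}.
\end{gather*}
Note that $\mathsf c(0+)=0$, and $\mathsf c(q)>0$ if $q>\alpha-d$. Put $f_q=V\jb{\cdot}^q$. As $|x|\to\infty$, the function $y\mapsto f_q(|x|y)/f_q(x)$ converges to $|y|^q$ in $C^2_{\mathrm{loc}}(\R^d\setminus\{0\})$. It is dominated by $C(1+|y|)^{q'}$ for any $q'\in(q,\alpha)$. Hence
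\begin{gather}\label{eq:asym}
  \lim_{|x|\to\infty}\jb x^\alpha\,\frac{Lf_q(x)}{f_q(x)}=\mathsf c(q),
\end{gather}
and $Lf_q/f_q$ is bounded. We fix $q>0$ so small that $2Nq\leq q_2-q_1$ and $\mathsf c(q_1+q)>2^\alpha N|\mathsf c(q)|$. Let
\begin{gather*}
  F=P\Sigma,\qquad P=\prod_if_q(x_i),\qquad\Sigma=\sum_jv_j,\qquad v_j=r_j^{q_1}.
\end{gather*}
The free motion contributes to $\cL F/P$ the term
\begin{gather}\label{eq:motion}
  \sum_jv_j\bigg[\frac{Lf_{q_1+q}}{f_{q_1+q}}(x_j)+\sum_{i\neq j}\frac{Lf_q}{f_q}(x_i)\bigg].
\end{gather}
Consider a pair with $r_i\leq r_j$, and let $\rho=(r_j/r_i)^q\geq1$. Its contribution to the resampling part of $(N-1)\cL F/P$ is
\begin{gather}\label{eq:pair}
  \Sigma\,(\rho-1)\Big(V_j-\frac{V_i}\rho\Big)+(v_j-v_i)\Big(\rho V_j-\frac{V_i}\rho\Big)\geq(v_j-v_i)(\rho-1)V_j\geq0.
\end{gather}
Let $r=\max_ir_i$ be large. If all $r_i\geq r/2$, then \eqref{eq:motion} is positive, by \eqref{eq:asym} and the choice of $q$. Otherwise, one of the terms \eqref{eq:pair} is at least $c\,r^{q_1}g(r)$, while \eqref{eq:motion} is at least $-Cr^{q_1}$. Since $g(r)\to\infty$, we conclude that $\cL F\geq0$ outside $\cK=\{\max_ir_i\leq R\}$, if $R$ is large enough. We also take $R$ so large that $K'^N\subset\cK$, where $K'$ is the set from Lemma~\ref{lem:gather}.

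\emph{Step 3: return times.} Let $\tau$ be the hitting time of $\cK$. Since $V\leq C\jb{\cdot}^q$, we have $F\leq CY^\vartheta$ with $\vartheta=q_2/q_3<1$. By \eqref{eq:Y}, the local submartingale $F(\bX_{t\wedge\tau})$ is a true submartingale. Pick a closed unit ball $B$ so far out that $F\geq1+\max_{\cK}F$ on $B^N$. For $\bx\in B^N$, H\"older's inequality and \eqref{eq:Y} give
\begin{gather*}
  1\leq\Ee^{\bx}\big[F(\bX_t);\ \tau>t\big]\leq C(1+t)^{\iota\vartheta}\,\Pp^{\bx}(\tau>t)^{1-\vartheta}.
\end{gather*}
So $\Pp^{\bx}(\tau>t)\geq c(1+t)^{-\chi}$ with $\chi=\iota\vartheta/(1-\vartheta)$. If $\alpha<2$, then $\vartheta<1/2$ and $\chi<1$. If $\alpha=2$, then $\chi=10/11$.

From any point of $\cK$, the system is in $B^N$ at time $1$ with probability bounded from below. Therefore the disjoint events $\{\bX_j\in\cK,\ \bX_i\notin\cK\text{ for }j<i\leq n\}$, $0\leq j\leq n$, have probabilities at least $c\,n^{-\chi}\,\Pp(\bX_j\in\cK)$. This shows that $\sum_{j\leq n}\Pp(\bX_j\in\cK)\leq Cn^\chi$. By Lemma~\ref{lem:gather}, $\Pp(\eta_j(K)>0)\leq C\,\Pp(\bX_{j+1}\in\cK)$, and the proof is complete.
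\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Schr\"odinger semigroups of symmetric L\'evy processes}
Let $X$ be a symmetric L\'evy process in $\R^d$ with Gaussian covariance $Q$ and L\'evy measure $\nu$. We assume that its transition densities are bounded, continuous and strictly positive. The Pruitt function
\begin{gather*}
  h(r)=r^{-2}\tr Q+\int\big(1\wedge r^{-2}|z|^2\big)\,\nu(dz)
\end{gather*}
is non-increasing, and $r^2h(r)$ is non-decreasing. We require that $X$ is non-degenerate at large scales: there are $c_*,r_0>0$ such that
\begin{gather}\label{eq:N}
  e\cdot Qe+\int_{|z|\leq r}(e\cdot z)^2\,\nu(dz)\geq c_*r^2h(r),\qquad r\geq r_0,\ |e|=1.
\end{gather}
This holds for all non-degenerate processes with finite variance, such as Brownian motion and relativistic stable processes. It holds for all non-degenerate symmetric stable processes, and for the polynomial and exponential L\'evy densities in the examples of \cite[Section 7.3]{KS}.

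We call $\fn\in C^2(\R^d)$ a \emph{gauge} if $\fn\asymp\jb x$, $|\nabla\fn|\leq C$, $|\nabla^2\fn|\leq C\jb x^{-1}$ and $\liminf_{|x|\to\infty}|\nabla\fn(x)|>0$.

\begin{theorem}\label{th:levy}
Let $X$ be as above and let $V\geq0$ be Borel measurable and locally bounded. Suppose that $V=g(\fn)$ outside a compact set, where $\fn$ is a gauge and $r^{-\beta}g(r)$ is positive and non-decreasing for some $\beta>0$ and all large $r$. Then \eqref{A0}--\eqref{A3} hold. Consequently, Theorem~\ref{th:main} and Corollaries~\ref{cor:iid} and~\ref{cor:stat} apply.
\end{theorem}

\begin{proof}
The kernel $u_t(x,y)$ is continuous and strictly positive, cf.\ \cite{DC}, which gives \eqref{A0}. By \cite[Lemmas 7.1 and 7.2]{KS}, the semigroup is compact, strong Feller and ultracontractive, and its heat content is at most $\int e^{-tV}dx<\infty$. So \eqref{A1} holds by Remark~\ref{rem:ass}.

Fix $R_0$ so large that the hypotheses on $V$ and $g$ hold on $\{\fn\geq R_0\}$, and $V\leq g(R_0)$ on $\{\fn\leq R_0\}$. Let $\Theta\in C^2(\R)$ satisfy $\Theta=0$ on $(-\infty,0]$, $0\leq\Theta'\leq1$, and $\Theta'=1$ on $[1,\infty)$. We set
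\begin{gather*}
  \ell=\Theta\big(\log(\fn/R_0)\big),\qquad w=e^{-p\ell},\qquad a=1\wedge\frac\beta{2p}\wedge\frac{c_*}p,\qquad\varrho(u)=1\wedge h(u^{-1/p}),
\end{gather*}
where $p\geq4$ will be chosen below. Then $\varrho$ is non-decreasing and doubling, $\varrho(w(x))\asymp h(\jb x)$, and $\xi_s-1\in D(L)$. If $w(x)>w(y)$, then $\rho:=\fn(y)/(\fn(x)\vee R_0)>1$, $w(x)/w(y)\leq\rho^p$ and $V(y)\geq\rho^\beta V(x)$. This proves \eqref{A2}.

Write $R=\jb x$. On the ball $B(x,R/2)$ we have $|\nabla\ell|\leq C/R$ and $|\nabla^2\ell|\leq C/R^2$. Moreover, $|\nabla\ell(x)|\geq c/R$ for large $|x|$. These constants do not depend on $p$.

\emph{The first inequality in \eqref{A3}.} As a function of $\ell$, $\log\xi_s$ is increasing, and its first two derivatives are bounded by $ap$ and $ap^2$, uniformly in $s$. Hence $|\nabla^2\xi_s|\leq C_p\,\xi_s(x)R^{-2}$ on $B(x,R/2)$, and $\xi_s(x+z)\leq C_p\,\xi_s(x)(|z|/R)^{c_*}$ for $|z|>R/2$. By \eqref{eq:N}, $-rh'(r)\geq2c_*h(r)$ for almost all $r\geq r_0$. Thus $\nu(|z|>\lambda r)\leq h(\lambda r)\leq\lambda^{-2c_*}h(r)$ for $\lambda\geq1$, and
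\begin{gather*}
  \int_{|z|>r}(|z|/r)^{c_*}\,\nu(dz)\leq2h(r),\qquad r\geq r_0.
\end{gather*}
By the symmetry of $\nu$ we obtain $L\xi_s(x)\leq C_p\,h(R)\,\xi_s(x)$.

\emph{The second inequality in \eqref{A3}.} Let $|x|$ be large and $r=R/\sqrt p\geq r_0$. Denote by $L_r$ the operator $L$ without the jumps larger than $r$. For $|z|\leq r$ put $u=\nabla\ell(x)\cdot z$ and $v=Cp|z|^2/R^2\leq C$. Taylor's formula for $\ell$ gives
\begin{gather*}
  \frac{w(x+z)+w(x-z)}{2w(x)}\geq e^{-v}\cosh(pu)\geq1-v+\tfrac12e^{-C}p^2u^2.
\end{gather*}
Similarly, $\tr(Q\nabla^2w)/w\geq p^2\,\nabla\ell\cdot Q\nabla\ell-CpR^{-2}\tr Q$. By \eqref{eq:N},
\begin{gather*}
  L_rw(x)\geq w(x)\,\frac{r^2h(r)}{R^2}\,(cp^2-Cp)=(cp-C)\,w(x)h(r),
\end{gather*}
with $c,C$ independent of $p$. We now fix $p$ such that $cp-C\geq12$.

The function $\psi(u)=(1+u)^{-a}$ satisfies $\psi'\leq-a/4$ on $[0,1]$ and $\psi''\leq2a$ on $[0,\infty)$. On $B(x,r)$ we have $|\nabla w|\leq C_pw(x)/r$. Since $\xi_s=\psi(sw)$, it follows for $sw(x)\leq1$ that
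\begin{gather*}
  L_r\xi_s(x)\leq-3a\,sw(x)h(r)+C_p\,a\,\big(sw(x)\big)^2h(r).
\end{gather*}
The jumps larger than $r$ contribute at most $(1-\xi_s(x))\,\nu(|z|>r)\leq a\,sw(x)h(r)$. Hence
\begin{gather*}
  L\xi_s(x)\leq-a\,sw(x)h(r)\leq-a\,sw(x)h(R)\qquad\text{if }sw(x)\leq\epsilon:=1\wedge C_p^{-1}.
\end{gather*}
Finally, we take $s_0$ so large that $w(x)\leq\epsilon/s_0$ forces $|x|$ to be as large as was required above.
\end{proof}

\begin{example}
Theorem~\ref{th:levy} applies to $V(x)=|x|^\beta$ for every $\beta>0$. In particular, it covers the harmonic oscillator, which is not IUC. It also applies to every non-negative, non-constant polynomial whose leading homogeneous part is positive outside the origin, for instance to multi-well potentials; take $\fn=V^{1/\deg V}$ near infinity. On a compact set the potential is an arbitrary bounded non-negative function.
\end{example}

\subsection{The growth threshold for Brownian and stable motion}
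For smoothly varying potentials, Theorems~\ref{th:escape} and~\ref{th:levy} answer all questions from the introduction.

\begin{corollary}\label{cor:iff}
Let $L=-(-\Delta)^{\alpha/2}$, $0<\alpha\leq2$, and $V(x)=g(\jb x)$. Assume that $g\geq1$ is non-decreasing, unbounded and of class $C^2$, and that $rg'/g\to\beta$ and $r^2g''/g\to\beta(\beta-1)$ for some $\beta\geq0$. The following conditions are equivalent:
\begin{enumerate}
\item $\int V^{-\theta}\,dx<\infty$ for some $\theta>0$;
\item for some $N\geq2$ the particle system has a stationary distribution;
\item for all large $N$ the particle system is ergodic, and \eqref{eq:stat} holds with the quasi-stationary measure $m$.
\end{enumerate}
If they hold, then \eqref{eq:goal} is true for every initial distribution.
\end{corollary}

\begin{proof}
Condition a) means that $\beta>0$. In this case $r^{-\beta/2}g(r)$ is eventually increasing, and Theorem~\ref{th:levy} gives c) and \eqref{eq:goal}. Clearly, c) implies b). If $\beta=0$, then b) fails by Theorem~\ref{th:escape}.
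\end{proof}

\begin{example}
Let $V(x)=(1+\log\jb x)^2$. The heat content is finite, so $\Phi_t(\sigma)\to m$ exponentially fast for every $\sigma$. If $\alpha<2$, the semigroup is even IUC, see Kaleta \& Kulczycki \cite{KK}. Nevertheless, by Theorem~\ref{th:escape}, $\liminf_{t\to\infty}\Ee\,\eta^N_t(K)=0$ for every $N$ and every compact set $K$. So the limits $t\to\infty$ and $N\to\infty$ cannot be interchanged.
\end{example}

\begin{remark}
Here is a heuristic explanation of \eqref{eq:threshold}, which is not used in the proofs. Far from the origin resampling is very fast, and the population moves almost like a single particle. The fixation probabilities of Moran's model suggest that this particle is reversible with respect to $V^{-(N-1)}dx$, as in the weak-mutation regime of population genetics \cite{SH}. We therefore expect that, for a fixed $N$, the exact condition is $\int V^{1-N}dx<\infty$. We do not prove this refinement.
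\end{remark}

\subsection{A non-self-adjoint example}
Let $L=\Delta+\mathbf b\cdot\nabla$ with a constant vector $\mathbf b$. Let $V\geq0$ be locally bounded and equal to $g(\jb x)$ outside a compact set, where $e^{-\beta r}g(r)$ is positive and non-decreasing for some $\beta>0$. Conditions \eqref{A0} and \eqref{A1} follow as in Theorem~\ref{th:levy}. Take $w=\exp(-p\,\Theta(\jb x-R_0))$, $a=1\wedge\beta/(2p)$ and $\varrho\equiv1$. For large $R_0$ we get \eqref{A2} as before. The first two derivatives of $\log\xi_s$ are bounded uniformly in $s$, which gives the first inequality in \eqref{A3}. If $p$ is large, then $Lw\geq w$ near infinity, and the second inequality follows from $L\xi_s=s\psi'(sw)Lw+s^2\psi''(sw)|\nabla w|^2$. Thus \eqref{eq:goal} and \eqref{eq:stat} hold, although each free particle runs off to infinity at a constant speed.

\end{document}
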